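# Loewner energy, Grunsky determinant and renormalized volume of multiply connected domains: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that, for a finitely connected domain with sufficiently smooth boundary, the Loewner energy, the Grunsky determinant and the renormalized volume agree up to normalization and constants depending on the moduli. Luo also proved that they are extremal exactly at circle domains. We give a short proof that does not assume the one-curve case. Positivity follows from the Lebedev–Milin inequality. The volume identity follows from one pointwise formula and integration by parts. The variation of the determinant follows from a Dirichlet principle. The proof covers all Weil–Petersson boundaries, which answers a question of Luo.

## 1. Introduction

### 1.1 The three functionals

Let $D_1,\dots,D_n$ be bounded Jordan domains with disjoint closures. Put
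$$D=\bigcup_j D_j,\qquad \Gamma=\partial D,\qquad \Omega=\widehat{\mathbb C}\setminus\overline D,\qquad X=\Omega\cup D .$$
As in [L], $\infty\in\Omega$ throughout. Integrals with no indicated measure are area integrals.

By Koebe's theorem there is a unique conformal map $f(z)=z+O(1/z)$ from a circle domain $\Omega_c$ onto $\Omega$. Let $B_j$ be the complementary discs of $\Omega_c$, with centres $z_j$, radii $R_j$ and boundaries $C_j$. Choose conformal maps $g_j:B_j\to D_j$. Together with $f$ they form a conformal map $F:X_c\to X$, where $X_c=\Omega_c\cup\bigcup B_j$. Write
$$A_F=F''/F',\qquad u=\log|F'|,\qquad\text{so that } |\nabla u|=|A_F| .$$

**Energy.** Each $C_j$ has an inner and an outer *collar* with polar coordinates $(\delta,\theta)$. Here $\delta\in(0,\delta_0]$ is the distance to $C_j$, and $\delta_0$ is small. By the Umlaufsatz, $F'$ has winding number zero in each collar. So the mean of $u$ over a circle $\delta=\mathrm{const}$ does not depend on $\delta$. Call it $m_j^+$ in the inner collar and $m_j^-$ in the outer one. The Loewner energy is
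$$I(\Omega)=\frac1\pi\int_{X_c}|\nabla u|^2+4\sum_j(m_j^+-m_j^-).$$

**Determinant.** Let $\hat g_j(z)=g_j(z_j+R_jz)$ for $z\in\mathbb D$. Define $l$ on $D\times D$ by
$$l(\hat g_i(z),\hat g_j(\zeta))\,\hat g_i'(z)\hat g_j'(\zeta)=\frac1\pi\left(\frac{\hat g_i'(z)\hat g_j'(\zeta)}{(\hat g_i(z)-\hat g_j(\zeta))^2}-\frac{\delta_{ij}}{(z-\zeta)^2}\right).\tag{1}$$
Let $\mathcal H\subset L^2(D)$ be the subspace of antiholomorphic functions. The block Grunsky operator, transported unitarily to $D$, is
$$Gx(z)=\int_D l(z,\cdot)\,x,\qquad x\in\mathcal H .$$
If $G$ is Hilbert–Schmidt, put $\mathcal D(\Omega)=\det(1-G^*G)$.

**Volume.** On each component $U$ of $X$, write the hyperbolic metric as $|dz|/r$. Let $\vartheta$ be the Schwarzian of a local inverse of the universal covering $\mathbb D\to U$. Thus $\vartheta=S[g_j^{-1}]$ on $D_j$. Put
$$q=\nabla r=2r_{\bar z},\qquad N=1+|q|^2 .$$
The Epstein–Poincaré map $(Z,h):X\to\mathbb H^3=\mathbb C\times\mathbb R_+$ and its mean curvature form are [E, BBVW]
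$$Z=z-hq,\qquad h=2r/N,\qquad H\,dA=r^2|\vartheta|^2\,dx\,dy .$$

Let $0\le\chi_\epsilon\le1$ be smooth, equal to $0$ on $(0,\epsilon)$ and to $1$ on $(2\epsilon,\infty)$. The truncated signed volume $V_\epsilon$ is the integral of the pull-back of $\chi_\epsilon(h)\,d\mathrm{Vol}$ under an extension of $(Z,h)$ to $\overline{\mathbb H^3}$. By Stokes' theorem, with $J$ denoting the Jacobian,
$$V_\epsilon=-\int_X\Big(\int_0^h\chi_\epsilon(t)\,t^{-3}dt\Big)J_Z .\tag{2}$$
The renormalized volume is
$$V_R(\Omega)=\lim_{\epsilon\to0}V_\epsilon-\frac12\int_Xr^2|\vartheta|^2 .$$

### 1.2 The main theorem

**Theorem 1.**

(a) $I(\Omega)<\infty$ if and only if every $\partial D_j$ is a Weil–Petersson curve.

(b) $\displaystyle I(\Omega)\ge\frac1\pi\int_{\Omega_c}|f''/f'|^2$.

(c) Suppose every $\partial D_j$ is Weil–Petersson. Then $V_R(\Omega)$ exists and is finite, $G$ is Hilbert–Schmidt, $\mathcal D(\Omega)>0$, and
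$$I(\Omega)=\frac4\pi\big(V_R(\Omega)-V_R(\Omega_c)\big)=-12\log\frac{\mathcal D(\Omega)}{\mathcal D(\Omega_c)} .$$

Consequently $I\ge0$, with equality exactly for circle domains. In each conformal class, circle domains are the only minimizers of $V_R$ and the only maximizers of $\mathcal D$.

### 1.3 Previous results

For $n=1$, the determinant identity is due to Takhtajan and Teo [TT06], and Wang [W] identified $I$ with the Loewner energy. Bridgeman, Bromberg, Vargas Pallete and Wang [BBVW] proved the volume identity for $C^{5,\alpha}$ curves. They used a Schläfli formula for noncompact surfaces that need not be immersed. Martino [M] extended their identity to Weil–Petersson curves by proving that $V_R$ is continuous.

For general $n$, Schiffer [S] introduced $\mathcal D$, computed its variation, and related its maximization to circle domains. Luo [L] proved (a), the extremal statements, the determinant identity for $C^{3,\alpha}$ boundaries, and the volume identity for $C^{5,\alpha}$ boundaries. Luo asked whether the volume identity holds for Weil–Petersson boundaries. The proof in [L] is the only one I know.

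### 1.4 What is new

The Weil–Petersson case of (c) for $n\ge2$ is new, and (b) is not in [L]. The main contribution is the proof.

| | Ingredients in [L] | Ingredients here |
|---|---|---|
| Positivity | Zeta determinants, Wang's theorem, Koebe iteration, semicontinuity, approximation | The Lebedev–Milin and Jensen inequalities |
| Volume | The Schläfli formula of [BBVW], variation formulas of [KS] and [TT06], Schauder theory along a deformation | Lemma 2 and integration by parts, with no deformation or approximation of $\Omega$ |
| Determinant | Schiffer's variation formula, Bochner integration, the variation formula of [TT06], approximation | Lemma 3, Green's formula, approximation |

Besides classical function theory, the proof of Theorem 1 uses two standard facts, both also used in [L]. Let $g$ and $\varphi$ be the interior and exterior Riemann maps of a bounded Jordan curve, with $\varphi(\infty)=\infty$ and $\varphi'(\infty)>0$.

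* **(W1)** The curve is Weil–Petersson if and only if $A_g\in L^2(\mathbb D)$. It is then a quasicircle, and $A_\varphi\in L^2(\mathbb D^*)$ [TT06, Ch. 2, Thm. 1.12].
* **(W2)** In that case the exterior maps $\varphi^\lambda$ of the curves $g(\lambda\,\partial\mathbb D)$ satisfy $A_{\varphi^\lambda}\to A_\varphi$ in $L^2$ as $\lambda\uparrow1$ [TT06, Cors. A.4, A.6].

Section 6, which Theorem 1 does not need, recovers the remaining assertions of Theorems 1–3 of [L]. Like those theorems, we take Koebe's theorem as known. We do not treat the new proof of it given in [L].

Some ideas are borrowed. The use of Lebedev–Milin for functionals of this type comes from [OPS]. Computing a Liouville action from a volume by Stokes' theorem goes back to [K, TT03]. For $n=1$, formulas (2) and (6) and the weight $W_\epsilon$ below appear in [M]. The approximation in §5.3 follows the scheme of [L].

## 2. Finiteness and positivity

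**Proof of (a).** If $I<\infty$, then $A_{g_j}\in L^2$ for all $j$, and (W1) applies.

Conversely, let $\varphi_j$ be the exterior map of $\partial D_j$. By Schwarz reflection, $p_j=\varphi_j^{-1}\circ f$ extends conformally across $C_j$. Hence
$$A_f=(A_{\varphi_j}\circ p_j)\,p_j'+A_{p_j}\tag{3}$$
is square integrable near $C_j$. At infinity, $A_f=O(|z|^{-3})$. ∎

**Proof of (b).** Assume $I<\infty$, and let $\ell_j$ be the length of $\partial D_j$. The Lebedev–Milin inequality [D, §5.1] states that
$$\Big\|\exp\sum_{k\ge0} a_kz^k\Big\|_{H^2}^2\le\exp\Big(2\operatorname{Re}a_0+\sum_k k|a_k|^2\Big).$$
Applied to $\frac12\log\hat g_j'$, it gives
$$\log\frac{\ell_j}{2\pi R_j}\le m_j^++\frac1{4\pi}\int_{B_j}|\nabla u|^2 .$$
In particular $\partial D_j$ is rectifiable. By the theorem of F. and M. Riesz, $f'$ is of Hardy class $H^1$ in the outer collar, and the circular means of $|f'|$ tend to $\ell_j/(2\pi R_j)$. Jensen's inequality then gives
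$$m_j^-\le\log\frac{\ell_j}{2\pi R_j}.$$
So $\frac1\pi\int_{B_j}|\nabla u|^2+4(m_j^+-m_j^-)\ge0$. Sum over $j$. ∎

## 3. The function $r$

If $\Pi:\mathbb D\to U$ is a universal covering, then $r\circ\Pi=\frac12|\Pi'|(1-|z|^2)$. This gives the classical identities
$$r\Delta r=|q|^2-1,\qquad r\vartheta=-2r_{zz}.\tag{4}$$

Near infinity, $|z|^{-2}r$ is a smooth positive function of $1/z$. Let $a$ be its value at $\infty$. Then $q=2az+O(1)$, $\nabla q=O(1)$ and $\vartheta=O(|z|^{-4})$. The map $(Z,h)$ is smooth at $\infty$, with $h(\infty)>0$.

Suppose $\partial U$ is analytic or $C^{5,\alpha}$. Let $\nu$ be its outer normal and $k$ its curvature, positive for a disc. By reflection or Kellogg's theorem, $r$ is $C^4$ up to $\partial U$, where $r=0$ and $\nabla r=-\nu$. By (4), the Hessian of $r$ is scalar on $\partial U$. Differentiating $\nabla r=-\nu$ along $\partial U$ shows that the scalar is $-k$. Applying $\bar\partial$ to the second identity in (4) gives $(\Delta r)_z=\vartheta\nu$ on $\partial U$. Therefore
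$$\Delta r=-2k\ \text{ on }\partial U,\qquad \oint_{\partial U}Y\cdot\nabla\Delta r\,d\ell=4\operatorname{Re}\int_U\vartheta\,\bar\partial Y .\tag{5}$$
The second formula is Green's theorem for $Y\vartheta$. It holds for complex-valued $C^1$ vector fields $Y=O(|z|^2)$.

**Lemma 2.** Put $L=(1-|q|^2)/r^2=-\Delta r/r$. Then
$$\frac{2J_Z}{h^2}-2r^2|\vartheta|^2=L+\frac{4J_q}{N}.$$

*Proof.* Let $b=q_{\bar z}$. By (4), $|b|=r|\vartheta|$ and $q_z=(N-2)/(2r)$. Differentiating $h=2r/N$ and $Z=z-hq$ gives
$$\frac{h_z}h=\frac{\bar q/r-q\bar b}N,\qquad \frac{Z_z}h=\frac{1/r+q^2\bar b}N,\qquad \frac{Z_{\bar z}}h=-\frac{b+q^2/r}N .$$
The cross terms cancel in $J_Z=|Z_z|^2-|Z_{\bar z}|^2$, leaving
$$\frac{J_Z}{h^2}=\frac{2-N}N\Big(\frac1{r^2}-|b|^2\Big).\tag{6}$$
Also $J_q=(2-N)^2/(4r^2)-|b|^2$ and $L=(2-N)/r^2$. So both sides of the claim equal $\frac{2(2-N)}{Nr^2}-\frac{4|b|^2}N$. ∎

## 4. The volume identity

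Assume $I(\Omega)<\infty$. A subscript $c$ marks quantities belonging to $\Omega_c$. The last term in Lemma 2 is an exact form, and we show that the term $L$ produces the energy.

We use one elementary fact twice. A continuous function that vanishes on the boundary and has finite Dirichlet integral is a limit, in Dirichlet norm, of functions vanishing near the boundary. This follows by truncation.

**Step 1: behaviour near $\Gamma$.** From $r\circ F=e^ur_c$ we get
$$q\circ F=\frac{F'}{|F'|}\big(q_c+r_c\overline{A_F}\big).$$
In a collar, $r_c$ is smooth up to $C_j$ and $r_c=\delta+O(\delta^2)$. The functions $F'$ and $A_F$ are holomorphic and square integrable there. By the mean value inequality, $\delta F'\to0$ and $\delta A_F\to0$ as $\delta\to0$, and $\delta A_F'\in L^2$. It follows that
$$\big|1-|q\circ F|^2\big|\le C\delta(1+|A_F|),\qquad |\nabla(q\circ F)|\le C(1+|A_F|+\delta|A_F'|).$$
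Changing variables, we obtain
$$r\to0\ \text{ and }\ |q|\to1\ \text{ at }\Gamma,\qquad \frac{1-|q|^2}r,\ \nabla q\in L^2\ \text{ near }\Gamma .\tag{7}$$
Moreover, $q\circ F$ has winding number $1$ on each counterclockwise circle with small $\delta$, because $q_c$ does.

By (7), $\int_Xr^2|\vartheta|^2=\int_X|q_{\bar z}|^2$ is finite. Also, $Z-z$ vanishes on $\Gamma$ and has square integrable gradient nearby, and $\Gamma$ has zero area. Hence $Z\in W^{1,2}(\widehat{\mathbb C},\mathbb C)$, and so $\int_XJ_Z=0$.

**Step 2: reduction to $L$.** Adding a multiple of $\int_X J_Z$ to (2) gives
$$V_\epsilon=\int_XW_\epsilon(h)\frac{J_Z}{2h^2},\qquad W_\epsilon(t)=2t^2\int_t^\infty\chi_\epsilon(\tau)\,\tau^{-3}d\tau .$$
Here $0\le W_\epsilon\le1$ and $|tW_\epsilon'|=2|W_\epsilon-\chi_\epsilon|\le2$. The weight equals $1$ for $t\ge2\epsilon$ and is a multiple of $t^2$ for $t\le\epsilon$.

Multiply Lemma 2 by $W_\epsilon(h)$ and integrate over $X\cap\{|z|<R\}$. The terms $r^2|\vartheta|^2$ and $J_q/N$ are integrable near $\Gamma$. So dropping the weight from them costs $o(1)$ as $\epsilon\to0$.

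In the term $L$ we may replace $W_\epsilon(h)$ by $W_\epsilon(r)$. Indeed, the two weights differ only in a shrinking neighbourhood of $\Gamma$, where
$$|W_\epsilon(h)-W_\epsilon(r)|\,|L|\le2|\log(N/2)|\,|L|\le C(1-|q|^2)^2/r^2 .$$
The right side is integrable by (7).

Next, $(J_q/N)\,dx\wedge dy=d\alpha$ for the smooth form $\alpha=\frac12\log N\,d\arg q$. On $|z|=R$ we have $\oint\alpha=2\pi\log(2aR)+o(1)$. On the $F$-image of a collar circle we have
$$\oint\alpha=\pi\log2+O(e(\delta)),\qquad e(\delta)=\sum_{\text{collars}}\oint\big|1-|q|^2\big|\,|dq| .$$
By (7) and Cauchy–Schwarz, $\int_0^{\delta_0}e(\delta)\,d\delta/\delta<\infty$. So $e(\delta)\to0$ along a sequence $\delta\to0$. The terms $\pi\log2$ from the two sides of each curve cancel in Stokes' theorem. We conclude that
$$4V_\epsilon-2\int_Xr^2|\vartheta|^2=\Lambda_\epsilon+o(1),\qquad \Lambda_\epsilon:=\lim_{R\to\infty}\Big(\int_{X\cap\{|z|<R\}}W_\epsilon(r)L+8\pi\log(2aR)\Big).\tag{8}$$

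**Step 3: pulling back by $F$.** Since $f=z+O(1/z)$, we have $a=a_c$. Since $L=O(|z|^{-2})$, we may truncate at $|z|=R$ in $X_c$ instead of $X$. Put
$$s=\log r_c,\qquad \omega=W_\epsilon(r\circ F),\qquad P=\int_0^{r\circ F}W_\epsilon(t)\,\frac{dt}t .$$
Then $\nabla P=\omega\nabla(s+u)$, and $P$ vanishes on the circles. Wherever $r\circ F\ge2\epsilon$, we have $P=s+u+c_\epsilon$ with a single constant $c_\epsilon$. The integrand of $\Lambda_\epsilon$ pulls back to
$$\omega\big(r_c^{-2}-|\nabla(s+u)|^2\big)=\omega|\nabla u|^2-2\nabla u\cdot\nabla P+\omega L_c .$$

The integral of the first term tends to $\int|\nabla u|^2$.

The second term integrates to zero. Indeed, $u$ is harmonic with finite Dirichlet integral, and $P$ vanishes on the circles and has finite Dirichlet integral near them. At infinity, $P\nabla u=O(|z|^{-3}\log|z|)$.

For the third term, $\omega=1$ outside the collars when $\epsilon$ is small. In a collar, (5) gives
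$$L_c\,dx\,dy=(\pm2\,\partial_\delta s+E)\,d\delta\,d\theta .$$
The sign is $+$ in inner collars and $-$ in outer ones, and $E$ is a bounded function depending only on $\Omega_c$. Now $\omega\,\partial_\delta s=\partial_\delta P-\omega\,\partial_\delta u$. Since the circular means of $u$ are constant, $\iint\omega\,\partial_\delta u\to\iint\partial_\delta u=0$. Therefore
$$\int_{\text{collar}}\omega L_c=\pm2\int_0^{2\pi}P(\delta_0,\theta)\,d\theta+\iint E+o(1)=\pm4\pi(m_j^\pm+c_\epsilon)+\mathrm{const}+o(1),$$
where the constant does not depend on $F$ or $\epsilon$.

The terms $c_\epsilon$ cancel in pairs. Hence $\Lambda_\epsilon\to\pi I(\Omega)+c(\Omega_c)$ for a finite constant $c(\Omega_c)$. By (8), $V_R(\Omega)$ exists and
$$4V_R(\Omega)=\pi I(\Omega)+c(\Omega_c).$$
Taking $F=\mathrm{id}$ gives $c(\Omega_c)=4V_R(\Omega_c)$. This proves the volume identity. It also shows that $I$ does not depend on the choice of the $g_j$. ∎

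## 5. The determinant identity

### 5.1 A Dirichlet principle

Assume that $\Gamma$ has zero area. Let $T$ be the Beurling transform. It has kernel $-1/(\pi(z-\zeta)^2)$, is unitary on $L^2(\mathbb C)$, and maps $\bar\partial\psi$ to $\partial\psi$. Classically [BS],
$$Gx=-(Tx)|_D\qquad(x\in\mathcal H).$$
Indeed, by (1) the two kernels differ by conformal transplants of the Beurling kernel of $\mathbb D$, and $T(\bar z^k1_{\mathbb D})=0$ on $\mathbb D$. In particular $\|G\|\le1$.

Let $\mathcal V$ be the space of $\psi\in W^{1,2}_{\rm loc}(\mathbb C)$ that are holomorphic in $\Omega$ and vanish at $\infty$. The map $\bar\partial:\mathcal V\to L^2(D)$ is bijective, with the Cauchy transform as inverse. By Weyl's lemma it maps $W_0^{1,2}(D)$ onto $\mathcal H^\perp$. So $\mathcal V/W^{1,2}_0(D)\cong\mathcal H$. As $\psi$ ranges over the class corresponding to $x\in\mathcal H$,
$$\min_\psi\int_D|\bar\partial\psi|^2=\|x\|^2,\qquad \int_\Omega|\psi'|^2=\|x\|^2-\|Gx\|^2 .\tag{9}$$

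If $\Gamma$ is analytic, the kernel (1) is bounded, so $G$ is Hilbert–Schmidt. In that case $\mathcal D(\Omega)>0$. For if $\|Gx\|=\|x\|$, then $\psi=0$ on $\Omega$, so $\psi\in W_0^{1,2}(D)$ and $x=0$.

**Lemma 3.** Suppose $G$ is Hilbert–Schmidt. Let $w$ be a quasiconformal homeomorphism of $\mathbb C$ whose Beltrami coefficient $\mu$ vanishes off $D$. Suppose that
$$\|\mu\|_\infty\le\tfrac14,\qquad \|\mu\|_*^2:=\frac1{4\pi}\int_D\frac{|\mu|^2}{r^2}<\infty .$$
Then the Grunsky operator $\tilde G$ of $w(\Omega)$ is Hilbert–Schmidt, and as $\|\mu\|_*\to0$,
$$\mathcal D(w(\Omega))=\mathcal D(\Omega)\exp\Big(\frac1{3\pi}\operatorname{Re}\int_D\mu\vartheta+O(\|\mu\|_*^2)\Big).$$

*Proof.* The map $\psi\mapsto\psi\circ w^{-1}$ carries $\mathcal V$ and $W_0^{1,2}(D)$ isomorphically onto the corresponding spaces for $w(\Omega)$. It therefore induces an isomorphism $M:\mathcal H\to\tilde{\mathcal H}$. It preserves the second integral in (9), so
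$$1-G^*G=M^*(1-\tilde G^*\tilde G)M .\tag{10}$$
Put $y=-Gx$. The first formula in (9) and a change of variables give
$$\|Mx\|^2=\min_{\xi\in\mathcal H^\perp}\int_D\frac{|x+\xi-\mu(y+T\xi)|^2}{1-|\mu|^2}.$$

Let $e=\|\mu x\|+\|\mu y\|$. Taking $\xi=0$ gives
$$\|Mx\|^2\le\|x\|^2-2\operatorname{Re}\langle\mu y,x\rangle+3e^2 .$$
For any $\xi$, the integral is at least
$$\|x+\xi\|^2-2\operatorname{Re}\langle\mu(y+T\xi),x+\xi\rangle\ \ge\ \|x\|^2-2\operatorname{Re}\langle\mu y,x\rangle+\tfrac12\|\xi\|^2-2e\|\xi\| .$$
The last two terms sum to at least $-2e^2$. Let $Kx$ be the orthogonal projection of $\mu Gx$ onto $\mathcal H$. We have shown that
$$M^*M=1+K+K^*+Q,\qquad |\langle Qx,x\rangle|\le6\big(\|\mu x\|^2+\|\mu Gx\|^2\big).$$

An orthonormal basis $(x_i)$ of $\mathcal H$ satisfies $\sum|x_i|^2=1/(4\pi r^2)$, the Bergman kernel on the diagonal. So multiplication by $\mu$, on $\mathcal H$ or on $\overline{\mathcal H}$, has Hilbert–Schmidt norm $\|\mu\|_*$. Hence the trace norm of $K$ is at most $\|\mu\|_*\|G\|_{HS}$. Summing over a basis adapted to the positive and negative spectral subspaces of $Q$ shows that the trace norm of $Q$ is at most $12\|\mu\|_*^2$.

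Thus $M^*M-1$ is trace class. By (10), $\tilde G$ is Hilbert–Schmidt. By (10) and the polar decomposition of $M$,
$$\mathcal D(\Omega)=\mathcal D(w(\Omega))\det(M^*M),\qquad \log\det(M^*M)=2\operatorname{Re}\operatorname{tr}K+O(\|\mu\|_*^2).$$
Finally, the reproducing property and the diagonal value of (1) give
$$\operatorname{tr}K=\sum_i\int_D\mu\,(Gx_i)\,\bar x_i=\int_D\mu(z)\,l(z,z)=-\frac1{6\pi}\int_D\mu\vartheta .\qquad∎$$

### 5.2 Analytic boundaries

Let $\Gamma$ be analytic. Then $f$ extends conformally across the circles. It therefore extends to a quasiconformal map of $\mathbb C$ whose coefficient $\mu$ has compact support in $\bigcup B_j$.

For $0\le t\le1$, let $w_t=z+O(1/z)$ have coefficient $t\mu$. The domains $\Omega_t=w_t(\Omega_c)$ join $\Omega_c$ to $\Omega$. Let $\beta_t$ be the self-map of each $B_j$ with coefficient $t\mu$ that fixes three boundary points. For $\Omega_t$ we may take $f_t=w_t$ and $g_t=w_t\circ\beta_t^{-1}$. The maps $w_t$ and the reflected $\beta_t$ are conformal in a fixed neighbourhood of the circles, and real-analytic in $t$ by [AB]. So $F_t$ is smooth in $(t,z)$ up to the circles from both sides.

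Fix $t$ and drop it from the notation. Put $v=\dot w\circ w^{-1}$ and $v_D=\dot g\circ g^{-1}$. The coefficient of $w_{t+\tau}\circ w_t^{-1}$ is $\tau\bar\partial v+O(\tau^2)$, with fixed compact support in $D$. Lemma 3 gives
$$\frac d{dt}\log\mathcal D=\frac1{3\pi}\operatorname{Re}\int_D\vartheta\,\bar\partial v .$$

For the energy, write $\pi I=\int|\nabla u|^2+2\oint k_cu\,d\ell$, where the line integral runs over both sides of each circle. By Green's formula,
$$\pi\dot I=2\oint\dot u\,(\partial_\nu u+k_c)\,d\ell .$$
Here $(\partial_\nu u+k_c)\,d\ell$ is the pull-back of $k\,d\ell$. Also $\dot u=\operatorname{Re}v'\circ F$ on $\Omega_c$, and $\dot u=\operatorname{Re}v_D'\circ F$ on the discs.

Both $v$ and $v_D$ are velocity fields of the moving curves. So $Y=v-v_D$ is, along $\Gamma$, a real multiple $\eta$ of the unit tangent. Hence $\operatorname{Re}Y'=\partial_\ell\eta$. Using (5) and $\bar\partial v_D=0$,
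$$\pi\dot I=-2\oint_{\partial D}k\,\partial_\ell\eta\,d\ell=2\oint_{\partial D}\eta\,\partial_\ell k\,d\ell=-\oint_{\partial D}Y\cdot\nabla\Delta r\,d\ell=-4\operatorname{Re}\int_D\vartheta\,\bar\partial v .$$
Thus $I+12\log\mathcal D$ is constant in $t$. This is the determinant identity for analytic $\Gamma$.

### 5.3 Weil–Petersson boundaries

For $\lambda<1$, let $\Omega^\lambda$ be the complement of $\bigcup\hat g_j(\lambda\overline{\mathbb D})$, with Koebe map $f^\lambda:\Omega_c^\lambda\to\Omega^\lambda$. By §5.2,
$$\mathcal D(\Omega^\lambda)=\mathcal D(\Omega_c^\lambda)\,e^{-I(\Omega^\lambda)/12}.\tag{11}$$
We let $\lambda\uparrow1$.

*The circle domains.* The maps $(f^\lambda)^{-1}$ form a normal family on $\Omega$. By Carathéodory's kernel theorem [G, Ch. V, §5], any limit maps $\Omega$ conformally onto the unbounded component of the complement of $n$ closed discs or points. This component is conformally equivalent to $\Omega$, so the discs are disjoint and nondegenerate. By uniqueness in Koebe's theorem, $C_j^\lambda\to C_j$ and $f^\lambda\to f$ locally uniformly. The kernels (1) of $\Omega_c^\lambda$ then converge uniformly, so $\mathcal D(\Omega_c^\lambda)\to\mathcal D(\Omega_c)>0$.

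*The energy.* The means $m_j^\pm$, the integrals over the discs, and the integral of $|A_{f^\lambda}|^2$ away from the circles clearly converge. The maps $p_j^\lambda=(\varphi_j^\lambda)^{-1}\circ f^\lambda$ converge to $p_j$ locally uniformly in the outer collar. By reflection and the maximum principle, they converge uniformly on a two-sided neighbourhood of $C_j$. Now (3) and (W2) give convergence of the integrals near $C_j$. So $I(\Omega^\lambda)\to I(\Omega)$.

*The determinant.* In the monomial bases, the matrix of $G^\lambda$ is that of $G$ with the $(k,m)$ entry of each block multiplied by $\lambda^{k+m}$. By (11), $\|G^\lambda\|_{HS}^2\le-\log\mathcal D(\Omega^\lambda)$ stays bounded. Hence $G$ is Hilbert–Schmidt, $G^\lambda\to G$ in that norm, and $\mathcal D(\Omega^\lambda)\to\mathcal D(\Omega)$.

Passing to the limit in (11) completes the proof of Theorem 1. ∎

## 6. Complements

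We now prove the other assertions of Theorems 1–3 of [L].

**Theorem 4.**

(i) Let $\Gamma$ be Weil–Petersson. Let $w_t=z+O(1/z)$ have coefficient $\mu_t$ vanishing off $D$, with $\mu_t=t\dot\mu+o(t)$ in both $\|\cdot\|_\infty$ and $\|\cdot\|_*$. This includes harmonic and compactly supported variations. Then at $t=0$,
$$\frac d{dt}I(w_t\Omega)=-12\frac d{dt}\log\mathcal D(w_t\Omega)=-\frac4\pi\operatorname{Re}\int_D\dot\mu\,\vartheta .$$

(ii) Let $\Gamma$ be $C^{5,\alpha}$. Let $\mu_t$ be a $C^1$ path of Beltrami coefficients of class $C^{4,\alpha}$ on $\overline\Omega$ and on each $\overline{D_j}$, with $\mu_0=0$. Let $w_t$ be the solutions fixing $0,1,\infty$. Then at $t=0$,
$$\frac d{dt}V_R(w_t\Omega)=-\operatorname{Re}\int_X\dot\mu\,\vartheta .$$

(iii) $I$, $\mathcal D$ and $V_R$ take the same values on Möbius equivalent domains containing $\infty$.

(iv) Let $\Gamma$ be smooth, and let $\mathsf g$ be a smooth conformal metric on $\widehat{\mathbb C}$. Write $\det(X,\mathsf g)$ for the product of the zeta-regularized Dirichlet determinants of the components of $X$. Then
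$$I(\Omega)=12\log\frac{\det(X_c,\mathsf g)}{\det(X,\mathsf g)} .$$

(v) The $n+1$ Epstein–Poincaré surfaces are pairwise disjoint, unless $\Gamma$ is a single circle.

A path as in (ii) joining $\Omega_c$ to $\Omega$ within the conformal class is given by $t\mu$. Here $\mu$ is the coefficient of an extension of $f$ by $C^{5,\alpha}$ diffeomorphisms $\overline{B_j}\to\overline{D_j}$.

**Proof of (i).** A quasicircle with Hilbert–Schmidt Grunsky operator is Weil–Petersson [TT06, Ch. 2, §2]. So Lemma 3 and Theorem 1(c) apply to $w_t\Omega$ and give the claim. ∎

**Proof of (ii).** *Regularity in $t$.* As in [L], we use the local Schauder estimate for transmission problems [Z]. Suppose $\operatorname{div}(\mathsf A\nabla\psi)=\operatorname{div}\mathsf b$, with $\mathsf A$ uniformly elliptic and $\mathsf A,\mathsf b$ piecewise $C^{4,\alpha}$ across a $C^{5,\alpha}$ arc. Then on a smaller neighbourhood, in piecewise norms,
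$$\|\psi\|_{C^{5,\alpha}}\le C(\|\psi\|_{L^2}+\|\mathsf b\|_{C^{4,\alpha}}).$$

The real and imaginary parts of $w_t$, and their difference quotients in $t$, solve such equations. So they are locally bounded in piecewise $C^{5,\alpha}$. Since $t\mapsto w_t$ is $C^1$ locally uniformly [AB], Arzelà–Ascoli makes it $C^1$ with values in piecewise $C^5$.

Let $\Pi:\mathbb D\to U$ be a covering, and let $\beta_t$ be the normalized self-map of $\mathbb D$ with coefficient $\Pi^*\mu_t$. After reflection, the same argument applies to $\beta_t$, up to the arcs lying over $\partial U$. The covering of $w_tU$ is $w_t\circ\Pi\circ\beta_t^{-1}$. Hence $r_t\circ w_t$ is $C^1$ in $t$ with values in $C^4$ up to the boundary. By Cauchy's formula, the expansion of $r_t$ at $\infty$ is also $C^1$ in $t$.

*The computation.* Differentiating (4) in $t$ gives $\dot r\Delta r+r\Delta\dot r=2\nabla r\cdot\nabla\dot r$. It follows that
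$$\partial_t\big(W_\epsilon(r)L\big)=W_\epsilon'(r)\,\Delta\dot r-2\operatorname{div}\Big(\frac{W_\epsilon(r)}r\nabla\dot r\Big).$$
Differentiate $\Lambda_\epsilon$ in (8). Both $W_\epsilon(r)L$ and $W_\epsilon(r)/r$ vanish on $\Gamma$, so $\Gamma$ contributes no boundary term. The flux at infinity is $-8\pi\dot a/a$, which cancels the derivative of $8\pi\log(2aR)$. Since $\int W_\epsilon'=1$ and $\int|W_\epsilon'|\le3$, the coarea formula gives
$$\dot\Lambda_\epsilon=\int_XW_\epsilon'(r)\,\Delta\dot r\ \longrightarrow\ \sum_U\oint_{\partial U}\Delta\dot r\,d\ell ,$$
locally uniformly in $t$. The limit is therefore $4\dot V_R$.

By (5), the two one-sided values of $\Delta r_t$ on $w_t\Gamma$ sum to zero. With $v=\dot w_0$, the same then holds for $\Delta\dot r+v\cdot\nabla\Delta r$ on $\Gamma$. Using (5) again, together with $\bar\partial v=\dot\mu$,
$$4\dot V_R=-\sum_U\oint_{\partial U}v\cdot\nabla\Delta r\,d\ell=-4\operatorname{Re}\int_X\dot\mu\,\vartheta .\qquad∎$$

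**Proof of (iii).** The right side of (1) is unchanged when all the $\hat g_j$ are composed with one Möbius map. So $\mathcal D$ is invariant, and by Theorem 1 so is $I$.

For $V_R$ it then suffices to treat circle domains. The Möbius maps $\mathsf m$ with $\mathsf m^{-1}(\infty)\in\Omega_c$ form a connected open set. Along a smooth path in this set, the computation in (ii) applies with $v$ a quadratic polynomial. It gives $\dot V_R=0$. ∎

**Proof of (iv).** As in [W, L], we use the Polyakov–Alvarez formula [OPS]:
$$12\pi\log\frac{\det(U,\mathsf g)}{\det(U,e^{2\psi}\mathsf g)}=\int_U\big(|\nabla\psi|_{\mathsf g}^2+2K_{\mathsf g}\psi\big)dA_{\mathsf g}+\oint_{\partial U}(2k_{\mathsf g}\psi+3\partial_\nu\psi)\,d\ell_{\mathsf g}.$$
For $\psi$ smooth on the sphere, the boundary terms from the two sides of each curve cancel. So the ratio in (iv) does not depend on $\mathsf g$.

Take $\mathsf g=e^{2\sigma}|dz|^2$ with $\sigma=0$ on a large disc, and apply the formula on $X_c$ with $\psi=u+\sigma\circ F-\sigma$. Since $u$ has zero flux through each circle, the boundary terms give $4\pi\sum(m_j^+-m_j^-)$. After integration by parts, the area term is
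$$\lim_{R\to\infty}\int_{|z|<R}\big(|\nabla(u+\sigma\circ F)|^2-|\nabla\sigma|^2\big).$$
The cross term vanishes because $u$ is harmonic and $\sigma\circ F=0$ near the circles. The two terms quadratic in $\sigma$ cancel by conformal invariance. What remains is $\int|\nabla u|^2$. ∎

**Proof of (v).** We argue as in [BBVW, L]. The point $(Z,h)(z)$ lies on the horosphere based at $z$ with Euclidean radius $r(z)$. Two such horospheres are disjoint if $4r(z)r(z')<|z-z'|^2$.

Let $z\in D_j$, and let $z'$ lie in another component $U$. Then $U\subset D_j^*=\widehat{\mathbb C}\setminus\overline{D_j}$. After a Möbius map, both points are finite. The Schwarz lemma and Lavrentiev's inequality for the conformal radii of disjoint simply connected domains give
$$4r_{D_j}(z)\,r_U(z')\le4r_{D_j}(z)\,r_{D_j^*}(z')\le|z-z'|^2 .$$
Equality in the first requires $U=D_j^*$. Equality in the second requires $\partial D_j$ to be a circle. ∎
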